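\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Tfat}{T_{\mathrm{fat}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\lk}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oqn}[thm]{Question}

\title{Higher genus singularities in mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

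\begin{abstract}
We give a topological condition on a $(2g-1)$-parameter family of genus $g$ surfaces in $\R^3$ which forces one of the mean curvature flows to develop a singularity of genus exactly $g$, unless some limit of generic flows passes through a singularity of positive genus without losing genus. No symmetry or entropy bound is assumed, and for every $g$ the condition holds on a non-empty open set of families. In genus one the exception does not occur, and we use this to prove that there is an embedded genus one self-shrinker of Morse index five.
\end{abstract}

\maketitle

\section{Introduction}

Every closed surface in $\R^3$ becomes singular under mean curvature flow (MCF). By the work of Huisken \cite{Hu}, Ilmanen \cite{Il95} and White, the singularities are modeled on \emph{self-shrinkers}, the solutions of $\vec H+x^\perp/2=0$. Bamler--Kleiner \cite{BK} proved that these models have multiplicity one, and Brendle \cite{Br} proved that the non-flat ones of genus zero are the sphere and the cylinder. The flow of a generic surface meets no other models \cite{CCMS,CCS,BK}. Singularities of positive genus should therefore be sought in families of flows.

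Chu--Sun \cite[Theorem 1.1]{CS} did this for tori. If an inward neck pinches at one end of a path of tori, and an outward neck pinches at the other, then some flow in between has a singularity that is neither spherical nor cylindrical. By \cite{BK} this singularity has genus one. They explained why the statement does not carry over to genus two, and asked whether families with more parameters could treat higher genus \cite[Question 1.11]{CS}. Higher genus singularities have since been obtained by interpolating among highly symmetric surfaces (Ilmanen--White \cite{IW}, Hoffman--Mart\'in--White \cite{HMW1}), and by gluing in a known shrinker (Lee--Zhao \cite{LZ}). We know of no earlier result that forces them by topology alone.

The heuristic picture is as follows. A standard surface of genus $g$ has a chain of $2g$ necks, alternately inward and outward, each linked with the next. Take a family parametrized by a $(2g-1)$-simplex, with one vertex for each neck. Suppose that on each face, the first neck to pinch belongs to a vertex of that face. Sperner's lemma suggests a parameter for which all the necks pinch at the same time. Since they form a chain, they should also pinch at the same point.

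We call such families \emph{linked}. The precise meaning, and the time $T(M)$ of the first change in homology, are given in \S\ref{ss:ideas}. A surface is \emph{generic} if its flow has only cylindrical and spherical singularities. An \emph{approximable flow} from $M$ is a limit of the flows of generic surfaces converging smoothly to $M$. Otherwise, MCF means level set flow. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $g\ge1$, and let $\{M^s\}_{s\in\Delta^{2g-1}}$ be a linked family of genus $g$ surfaces in $\R^3$. Then there is an $s$ such that the MCF from $M^s$ has only cylindrical and spherical singularities before the time $T=T(M^s)$, and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item At time $T$ it has a singularity modeled on a multiplicity one, embedded self-shrinker of genus exactly $g$.
\item At time $T$ it has a singularity of genus $h$ with $1\le h<g$, and it begins to fatten. Moreover, for some $\epsilon>0$, an approximable flow from $M^s$ has genus $g$ at all its regular times in $[0,T+\epsilon)$.
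\end{enumerate}
\end{thm}

Alternative (ii) would violate Ilmanen's genus reduction conjecture \cite{IlL}, which says that genus strictly drops at any singularity other than a sphere or a cylinder. That conjecture holds for innermost and outermost flows \cite{CCS,BK}, and fails for general weak flows \cite{HMW2,Che}. The known counterexamples gain genus, so they are not approximable. We know no example of (ii), but we have not been able to exclude it for $g\ge2$. In this respect our answer to the question of Chu--Sun is incomplete.

\begin{cor}
Conclusion \textup{(i)} holds if $g=1$, or if no flow in the family fattens at the time $T(M^s)$. It holds for all linked families if the genus reduction conjecture is true for approximable flows.
\end{cor}

The hypothesis of Theorem \ref{thm:main} can be met robustly.

\begin{thm}\label{thm:example}
For every $g\ge1$ there is a linked family of genus $g$ surfaces such that every family sufficiently close to it in $C^\infty$ is also linked.
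\end{thm}

In genus one we can also determine the index of a model. The \emph{entropy} of a surface \cite{CM12} is
\[
\Ent(M)=\sup_{x\in\R^3,\ \tau>0}F_{x,\tau}(M),\qquad
F_{x,\tau}(M)=\frac1{4\pi\tau}\int_M e^{-|z-x|^2/4\tau}.
\]
As in \cite{CS}, the index of a shrinker includes the translations and the dilation.

\begin{thm}\label{thm:index}
Let $\{M^s\}$ be a linked family of tori, each of entropy less than $2$. Then there is an embedded genus one self-shrinker of index exactly $5$ and entropy at most $\max_s\Ent(M^s)$.
\end{thm}

Let $\mathbb T$ be the shrinking doughnut of Drugan--Nguyen \cite{DN}, for which $\Ent(\mathbb T)<2$.

\begin{cor}\label{cor:index}
There is an embedded genus one self-shrinker in $\R^3$ of index $5$, with entropy less than that of $\mathbb T$.
\end{cor}

This proves the existence assertion in \cite[Conjecture 1.10]{CS}. It was known that a genus one shrinker of least entropy has index $5$ \emph{if it is compact} \cite[Theorem 1.4]{CS}. The non-compact example of Buzano--Nguyen--Schulz \cite{BNS} is conjectured to have index $5$. Our proof makes no assumption on ends.

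\subsection{Main ideas: which necks pinch first}\label{ss:ideas}
Let $M$ be a closed, connected, embedded surface of genus $g\ge 1$, with flow $M(t)$. Write $W(t)=\R^3\setminus M(t)$, and let $W[t_0,t_1]$ be the spacetime track of these sets. The group
\[
V=H_1(W(0);\Z)=V_\ins\oplus V_\out\cong\Z^g\oplus\Z^g
\]
splits into inside and outside classes. The non-zero elements of $V_\ins\cup V_\out$ are called \emph{pure}. The linking number $V_\ins\times V_\out\to\Z$ is unimodular. We extend it to a symmetric form $\lk\cdot\cdot$ on $V$ that vanishes on each summand.

We use the language of \cite{CS}. A class $v\in V$ \emph{descends} to a cycle in $W(t)$ if the two are homologous in $W[0,t]$. If such a cycle exists, $v$ \emph{survives} to time $t$. The supremum of these times is the \emph{termination time} $\ft(v)$. We set
\[
T(M)=\min_{v\in V}\ft(v).
\]
When a neck pinches, the classes that link its meridian terminate. This motivates condition (b) below. Let $\Delta^{2g-1}=\Delta=\{s\in[0,1]^{2g}:\sum s_j=1\}$.

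\begin{defn}
A \emph{linked basis} is a basis of $V\otimes\Q$ consisting of pure classes $\gamma_1,\dots,\gamma_{2g}$ such that
\begin{enumerate}[label=(\alph*)]
\item the graph joining $i$ to $j$ whenever $\lk{\gamma_i}{\gamma_j}\ne0$ is connected.
\end{enumerate}
Let $\{M^s\}_{s\in\Delta}$ be a $C^\infty$-continuous family of such surfaces, with their groups $V$ identified by isotopy. The family is \emph{linked} if there is a linked basis such that
\begin{enumerate}[label=(\alph*),start=2]
\item for every $s\in\partial\Delta$, each class $v$ with $\lk v{\gamma_j}=0$ for all $j$ with $s_j>0$ satisfies $\ft(v)>T(M^s)$ in the flow of $M^s$.
\end{enumerate}
\end{defn}

For $g=1$, this says that the inside class terminates before the outside class at one endpoint, and after it at the other.

Chu \cite{Chu}, building on Chu--Li--Wang \cite{CLW}, used a related interpolation of inside and outside homology to find minimal surfaces of every genus in $3$-spheres. For MCF there is a further difficulty: all homology might terminate at one time but at several points. We deal with this by strengthening Lov\'asz's matroid version \cite{Lo} of Sperner's lemma, so that it produces a \emph{linked} basis. Our parity count was suggested by the double Steinberg module modulo products (see Charlton--Radchenko--Rudenko \cite{CRR}), but the proof is elementary.

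\subsection{Structure of cylindrical singularities}
We must also show that a handle cannot be lost between the scale of the flow and the scale of its tangent flow. This is delicate because the shrinker may have cylindrical ends. We control nearby flows along those ends with the classification of Choi--Haslhofer--Hershkovits \cite{CHH} and the effective uniqueness theorem of Colding--Minicozzi \cite{CM25}.

\subsection{Outline of proofs}
For Theorem \ref{thm:main}, we triangulate $\Delta$ finely. We label each vertex by the first neck to pinch in a nearby generic flow. Some simplex is labeled by a linked basis, and as the mesh tends to zero these simplices accumulate at a parameter $s$. Unless (ii) holds, the $2g$ pinching times converge to $T(M^s)$. Each neck is then carried by a tangent flow at that time, and linked necks must be carried at the same point.

For Theorem \ref{thm:example}, we squeeze the necks of a standard surface at well separated scales.

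For Theorem \ref{thm:index}, suppose that all the relevant shrinkers have index at least $6$. We perturb a flow just before its genus one singularity, lowering the nearby Gaussian densities while keeping a genus one singularity. This resembles the piecewise flows of \cite{CM12}. The new singularity may be far from the old one, so the process need not stop. We obtain a contradiction by blowing up at a point where the singularities accumulate.

\subsection{Open questions}
\begin{oqn}
Can alternative (ii) occur?
\end{oqn}
\begin{oqn}
Is $2g+3$ the least index of an embedded shrinker of genus $g$? This would indicate that $2g-1$ parameters are necessary, which we do not prove for $g\ge2$.
\end{oqn}
We also leave open the other assertion of \cite[Conjecture 1.10]{CS}, that a single shrinker accounts for all non-generic singularities of generic one-parameter families.

\subsection{Organization}
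Section \ref{s:prelim} collects known results and proves a lemma on necks. Section \ref{s:homology} studies the time $T(M)$, and Section \ref{s:sperner} proves the combinatorial lemma. The main theorems are proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection{Weak solutions of MCF}
We write $\cM$ for the spacetime track of a flow, and $\Tfat$ for its fattening time. The genus of a disconnected surface is the sum of the genera of its components. Let $\lambda_1$ be the entropy of the cylinder. We use the following results.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} (\cite{BK,Br,CHH}; see \cite[\S2]{HMW1}.) Up to time $\Tfat$, the flow of a closed embedded surface is a unit-regular Brakke flow. It is smooth at almost every time, with non-increasing genus. Tangent flows at times $t\le\Tfat$ are smooth embedded shrinkers of multiplicity one, and all those at one point have the same genus. If $\Tfat<\infty$, there is a singularity of positive genus at time $\Tfat$.
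\item\label{M2} (\cite{Wa}, \cite[Theorem 1.10]{BK}.) Such a shrinker has finitely many ends. Each is smoothly asymptotic to a cone over a closed curve, or to a round cylinder along a ray. These curves and ray directions are pairwise disjoint in the unit sphere.
\item\label{M3} (\cite[Corollary 1.4, Theorems 1.7 and 1.8]{BK}.) Generic surfaces are dense in $C^\infty$. If generic surfaces $M_n$ converge to $M$, a subsequence of their flows converges to a Brakke flow that is smooth at almost every time, with smooth convergence at its regular times. This limit agrees with the flow of $M$ before $\Tfat$.
\item\label{M4} (\cite{Il94,Wh05,Wh09}.) Unit-regular, cyclic, integral Brakke flows with local mass bounds form a compact class, which contains the generic flows. Supports converge, and the convergence is smooth near each point of density one of the limit.
\item\label{M5} (\cite[Theorem 1.2]{CHH}.) An ancient flow in this class with entropy at most $\lambda_1$ is a plane, a sphere, a cylinder, a bowl or an ancient oval.
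\item\label{M6} (\cite{CM25}, an effective form of \cite{CM15}.) Consider a rescaled flow of bounded entropy on $[\tau_1,\tau_2]$. Suppose it is sufficiently close to a shrinking cylinder $\mathcal C$ on a large ball during $[\tau_1,\tau_1+2]$, and that its Gaussian area is sufficiently close to $\lambda_1$ at $\tau_1$ and at $\tau_2$. Then it stays as close as we wish to $\mathcal C$ on a fixed ball throughout $[\tau_1+1,\tau_2]$. The required closeness does not depend on $\tau_2-\tau_1$.
\end{enumerate}

We also use an elementary fact. Let $\Sigma$ be a compact surface properly embedded in a ball. By Mayer--Vietoris, $H_1(\Sigma)$ is the sum of the first homology groups of its two sides, and the intersection form of $\Sigma$ is the skew-symmetrized linking pairing. Hence
\begin{equation}\label{eq:rank}
\text{the linking pairing between the two sides has rank equal to the genus of }\Sigma.
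\end{equation}
If the genus is positive, this pairing takes the value $1$.

\subsection{Self-shrinkers of entropy less than two}
Fix $\Lambda<2$. Let $\cS_\Lambda$ be the set of embedded genus one shrinkers with entropy at most $\Lambda$.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} There is a $\delta_0>0$ such that every shrinker of positive genus has entropy at least $\lambda_1+\delta_0$ \cite[Corollary 1.2]{BW}. With \cite{CM12b} and \cite{Br}, this shows that $\cS_\Lambda$ is compact in $C^\infty_{\rm loc}$.
\item\label{S2} (\cite{CM12}.) For $\Sigma\in\cS_\Lambda$, the function $(x,\tau)\mapsto F_{x,\tau}(\Sigma)$ has a strict global maximum at $(0,1)$. The index is at least $5$. Five independent unstable eigenfunctions are $H$, the three components of the unit normal $\nu$, and the positive first eigenfunction.
\item\label{S3} A cyclic integral varifold that solves the shrinker equation and has entropy less than $2$ is a smooth embedded shrinker. Its flow has density at most $\lambda_1$ at every point other than the spacetime origin.
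\end{enumerate}

To see \ref{S3}, note that a tangent cone of the varifold lies over a geodesic net of length less than $4\pi$ whose vertices have even degree. Such a net is a great circle, so Allard's theorem applies. A tangent flow at $(y,0)$ with $y\ne0$ splits off a line, so it is a plane or a cylinder.

\subsection{Flows near a cylindrical singularity}
The following is a version, for sequences of flows, of the canonical neighborhood theorem of \cite{CHH}.

\begin{lem}\label{lem:neck}
Let $\cM_n$ be generic flows of uniformly bounded entropy. Suppose they converge to a Brakke flow that has a multiplicity one cylindrical singularity at $X$, with axis $e$. Let $X_n\in\cM_n$ converge to $X$.
\begin{enumerate}
\item If the $X_n$ are cylindrical singularities, their axes converge to $e$.
\item If the $X_n$ are regular points whose normal lines converge to $e$, then for large $n$ the two principal curvatures at $X_n$ have the same sign, and both tend to infinity in absolute value.
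\end{enumerate}
\end{lem}

\begin{proof}
Choose $r_n\to0$ so slowly that the rescalings of $\cM_n$ about $X_n$ at scale $r_n$ converge to the shrinking cylinder with axis $e$. Suppose that the rescalings at some scales $r_n'\ll r_n$ also converge to a shrinking cylinder centered at the origin. The Gaussian areas at both scales tend to $\lambda_1$, so by \ref{M6} the second axis is also $e$. This proves (1).

For (2), let $q_n$ be the regularity scale at $X_n$. This is the supremum of the $r$ for which $\cM_n$ is smooth with $|A|\le1/r$ in the parabolic ball of radius $r$ about $X_n$. Then $q_n/r_n\to0$. Rescale at scale $q_n$ and take a subsequential limit. The limit is ancient, and has entropy at most $\lambda_1$ by monotonicity. The convergence is smooth near the origin. The limit is not a plane, by \ref{M4} and the definition of $q_n$.

Suppose the limit is a cylinder. Applying the first paragraph with $r_n'=K_nq_n$, where $K_n\to\infty$ slowly, we see that its axis is $e$. But $e$ is normal to it at the origin, which is absurd. By \ref{M5} the limit is a sphere, a bowl or an oval. These are strictly convex, and (2) follows.
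\end{proof}

\section{The first termination time}\label{s:homology}

\subsection{Basic properties}
White \cite[Theorem 1]{Wh95} proved that every loop in $W[t_0,t_1]$ is homotopic to a loop in $W(t_0)$, and that $H_1(W(t_1))\to H_1(W[t_0,t_1])$ is injective. Thus every class at time $t_1$ descends from a class at time $t_0$, and descendants are unique; see \cite[\S3]{CS}.

The classes that survive to a given time form a subgroup generated by pure classes. Descent preserves $\lk\cdot\cdot$, because inside and outside chains are disjoint in spacetime. After extinction every surviving class descends to zero, so $T(M)<\infty$.

A class $v$ survives exactly to the times in $[0,\ft(v))$. Level set functions depend continuously on their initial data. So a compact subset of $W[0,t]$ also avoids the flows of all nearby surfaces. In particular, $\ft(v)$ and $T(M)$ are lower semicontinuous in $M$.

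\begin{prop}\label{prop:genus}
For $t<T(M)$, descent is an isomorphism $V\to H_1(W(t))$. If $M(t)$ is smooth, then it has genus $g$ if and only if $t<T(M)$.
\end{prop}

\begin{proof}
For $t<T(M)$, descent is surjective by White's theorem. It is injective because it preserves a non-degenerate form. This also gives the ``if'' statement.

Conversely, suppose that $M(t)$ has genus $g$. The subgroup of surviving classes maps onto $H_1(W(t))\cong\Z^{2g}$, and hence isomorphically. So it has rank $2g$ and the form is unimodular on it. It is therefore all of $V$.
\end{proof}

\begin{lem}\label{lem:small}
Let $p\in M(t_0)$ with $t_0>0$. There is a $\delta>0$ with the following property. If $v$ descends to a cycle in $W(t)\cap B_\delta(p)$ for some $t\in(t_0-\delta,t_0)$, then $\lk vu=0$ for every class $u$ that survives to time $t_0$.
\end{lem}

\begin{proof}
Take finitely many pure generators $u$ of the surviving subgroup, and chains in $W[0,t_0]$ through which they descend. These chains are compact and miss $(p,t_0)$. So they miss $B_\delta(p)\times(t_0-\delta,t_0]$ for some $\delta$. Slicing them at time $t$, we find that each $u$ descends to a cycle outside $B_\delta(p)$. Such a cycle does not link any cycle in that ball.
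\end{proof}

\begin{prop}\label{prop:before}
We have $T(M)\le\Tfat$, and all singularities before time $T(M)$ are cylindrical or spherical.
\end{prop}

\begin{proof}
Otherwise, by \ref{M1}, there is a singularity $(p,t_0)$ of positive genus with $t_0\le\Tfat$ and $t_0<T(M)$. By \eqref{eq:rank}, at times arbitrarily close to $t_0$ there are linked inside and outside cycles arbitrarily close to $p$. They descend from classes $u,v$ with $\lk uv\neq0$. All classes survive to time $t_0$, so this contradicts Lemma \ref{lem:small}.
\end{proof}

\begin{prop}\label{prop:label}
Let $M$ be generic, $T=T(M)$ and $\delta>0$. There are a pure class $v$, a point $p\in M(T)$ and a time $t\in(T-\delta,T)$ such that $v$ descends to a loop in $W(t)\cap B_\delta(p)$. Moreover, $\lk vu=0$ whenever $\ft(u)>T$.
\end{prop}

\begin{proof}
Some pure class $c$ terminates at time $T$. By \cite[Theorem 4.5 and Proposition 4.2]{CS}, there is a cylindrical singularity $(p,T)$ with the following property. For arbitrarily small balls about $p$, and times $t<T$ arbitrarily close to $T$, the side of $M(t)$ containing $c$ meets the ball in a solid cylinder, and the descendant of $c$ has non-zero intersection number with an end disc of this cylinder.

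Push the boundary of that disc to the other side of $M(t)$. The resulting loop descends from a class $v$ with $\lk vc\ne0$, so $v$ is pure. The last assertion follows from Lemma \ref{lem:small} once the ball and $T-t$ are small enough.
\end{proof}

\subsection{Small loops are carried by the tangent flow}

\begin{prop}\label{prop:local}
Let $\Sigma$ be a shrinker as in \ref{M2}, and let $R$ be sufficiently large. Let $\cM_n$ be generic flows of uniformly bounded entropy, with initial times tending to $-\infty$. Suppose that for $t<0$ they converge to $\sqrt{-t}\,\Sigma$ with multiplicity one. Let $t_n\to0$. Then for large $n$, every cycle in $W_n(t_n)\cap B_R$ descends from a cycle in $W_n(-1)\cap\overline{B_R}$.
\end{prop}

\begin{proof}
Choose $R$ so that $\Sigma$ is transverse to $\partial B_r$ for all $r\ge R$, and put $S=\partial B_R$. It suffices to prove the statement along a subsequence of any given subsequence. So we may assume that $\cM_n$ converges at all times to a Brakke flow $\cM_\infty$.

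By \ref{M2} and \ref{M4}, each point of $\cM_\infty\cap(S\times[-1,0])$ is of one of two kinds. Either it is a regular point where the flow is transverse to $S$, or it is a cylindrical singularity at time $0$ with axis normal to $S$. The second kind comes from the cylindrical ends of $\Sigma$.

\emph{Step 1: the trace of $\cM_n$ on $S$.}
Call $(x,t)\in\cM_n\cap(S\times\R)$ \emph{transverse} if it is a regular point at which $M_n(t)$ is transverse to $S$. Call it \emph{final} if it is an isolated point of $\cM_n\cap(S\times[t,\infty))$. We claim that for large $n$, every point of $\cM_n\cap(S\times[-1,t_n])$ is transverse or final.

If not, there are exceptions $X_n=(x_n,t'_n)$ converging to a point of $\cM_\infty$. This point must be of the second kind. Suppose $X_n$ is regular. Then $M_n(t_n')$ is tangent to $S$ at $x_n$. By Lemma \ref{lem:neck}(2), near $x_n$ it lies on one side of $S$, touches $S$ only at $x_n$, and moves further into that side. So $X_n$ is final.

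Suppose instead that $X_n$ is singular. At times $\ge0$, the support of its tangent flow is a point or a line, contained in the slice $t=0$. By Lemma \ref{lem:neck}(1), the line is transverse to $S$. If $X_n$ were not final, rescaling would give a point of this support in $T_{x_n}S\times[0,\infty)$ at unit parabolic distance from the origin. There is no such point, and the claim follows.

\emph{Step 2: pushing chains down.}
Fix a large $n$, and let $Z_t=(S\times[-1,t])\setminus\cM_n$. We claim that $H_1(Z_t,Z_{-1})=0$ for all $t\le t_n$. Let $t_*\le t_n$ be maximal such that this holds for all $t\in[-1,t_*)$. A compact chain in $Z_{t_*}$ can be pushed slightly backward in time, so it also holds for $t_*$.

Suppose $t_*<t_n$. By Step 1, $M_n(t_*)\cap S$ consists of finitely many circles of transverse points and finitely many final points $x_1,\dots,x_m$. For $t\in(t_*,t_*+\delta]$, with $\delta$ small, only the circles remain, and they move by an isotopy of $S$ that is the identity near the $x_i$. A $1$-chain in general position misses the segments $\{x_i\}\times[t_*,t_*+\delta]$. Following the isotopy backward, we can push it into $Z_{t_*}$. This contradicts the choice of $t_*$.

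\emph{Step 3: cutting.}
Let $z$ be a cycle in $W_n(t_n)\cap B_R$. By White's theorem, some chain $C$ in $W_n[-1,t_n]$ joins $z$ to a cycle at time $-1$. Make $C$ transverse to $S\times\R$ and keep its part in $\overline{B_R}\times\R$. The boundary of this part consists of $z$, a chain at time $-1$, and a relative cycle of $(Z_{t_n},Z_{-1})$. By Step 2, the relative cycle is homologous in $Z_{t_n}$ to a chain at time $-1$. This proves the proposition.
\end{proof}

\subsection{Surfaces that lose genus at once}

\begin{lem}\label{lem:instant}
Let $M_n$ be closed connected surfaces of genus $g$ in a bounded region. Suppose they converge as Radon measures to a smooth closed embedded surface $N$, with multiplicity one, and that $N$ has genus less than $g$. Then $T(M_n)\to0$.
\end{lem}

\begin{proof}
Suppose that $T(M_n)\ge t_1>0$ along a subsequence. On $[0,t_1)$ the flows are unit-regular Brakke flows, of genus $g$ at regular times. Pass to a limit. By avoidance, for small $t$ the limit is supported in the smooth flow $N(t)$. By the constancy theorem and monotonicity, its multiplicity on each component is $0$ or $1$ for almost every small $t$, and is non-increasing in $t$.

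So on some interval of small positive times, the limit is the smooth flow of a union of components of $N$. By \ref{M4}, $M_n(t)$ converges smoothly on that interval. Hence it has genus less than $g$ for large $n$, a contradiction.
\end{proof}

\section{A Sperner lemma for linked bases}\label{s:sperner}

In this section all spans are taken over $\Q$.

\begin{thm}\label{thm:sperner}
Let $\gamma=(\gamma_1,\dots,\gamma_{2g})$ be a linked basis. Suppose each vertex $x$ of a triangulation of $\Delta$ is labeled by a pure class $v(x)\in\spn\{\gamma_j:x_j>0\}$. Then the labels of some $(2g-1)$-simplex form a linked basis.
\end{thm}

\begin{proof}
Let $e_1,\dots,e_g$ and $f_1,\dots,f_g$ be dual bases of $V_\ins\otimes\Q$ and $V_\out\otimes\Q$, to be chosen in Step 3. The \emph{support} of a pure vector is the set of indices at which it has a non-zero coordinate.

Given an ordering $\pi$ of $\{1,\dots,g\}$, color a pure vector by its side, together with the index of its support that comes last in $\pi$. There are $2g$ colors, and vectors of distinct colors are linearly independent. Call a $2g$-tuple \emph{$\pi$-complete} if it has every color. Such a tuple is a basis.

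Call $\pi$ \emph{nested} if $1,\dots,k$ occupy consecutive positions for each $k$. A nested ordering is specified by choosing, for each $k\ge2$, whether $k$ goes to the left or to the right of all smaller indices. For a $2g$-tuple $v$ of pure vectors, put
\[
c(v)=\#\{\text{nested }\pi: v\text{ is $\pi$-complete}\}\pmod 2.
\]

\emph{Step 1: the sum of $c$ over all $(2g-1)$-simplices is $c(\gamma)$.}
Fix $\pi$, and let $\Delta'$ be the simplex whose vertices are the colors. The colors of the labels define a simplicial map from the triangulation to $\Delta'$. The colors of the $\gamma_j$ define an affine map $\Delta\to\Delta'$.

Let $I$ be a proper subset of $\{1,\dots,2g\}$. At most $|I|$ colors occur in $\spn\{\gamma_j:j\in I\}$. Both maps send the face of $\Delta$ spanned by $I$ into the proper face of $\Delta'$ spanned by those colors. So they are linearly homotopic as maps $(\Delta,\partial\Delta)\to(\Delta',\partial\Delta')$, and have the same degree mod $2$. Thus the number of $\pi$-complete simplices is odd exactly when $\gamma$ is $\pi$-complete. Now sum over all nested $\pi$.

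\emph{Step 2: $c(v)=0$ unless $v$ is a linked basis.}
We may assume that $v$ is $\pi$-complete for some $\pi$, and that its graph is disconnected. Then $V\otimes\Q=V_1\oplus V_2$ is an orthogonal sum of two non-zero subspaces, each spanned by members of $v$.

By completeness, the subspaces
\[
E=\spn\{e_{\pi(1)},\dots,e_{\pi(k)}\},\qquad E'=\spn\{f_{\pi(1)},\dots,f_{\pi(k-1)}\}
\]
are spanned by members of $v$. So $E\cap(E')^\perp=\Q e_{\pi(k)}$ is the sum of its intersections with $V_1$ and $V_2$. Hence every $e_i$ lies in $V_1$ or in $V_2$, and by duality $f_i$ lies in the same summand. This partitions the indices into two non-empty sets $I_1$ and $I_2$, with $1\in I_1$, say.

Each member of $v$ has its support in $I_1$ or in $I_2$. For any ordering, its color therefore depends only on the restrictions of the ordering to $I_1$ and $I_2$. Switching the left-or-right choice for the index $\min I_2$ changes neither restriction. This is a fixed-point-free involution of the set counted by $c(v)$, so $c(v)=0$.

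\emph{Step 3: the dual bases can be chosen so that $c(\gamma)=1$.}
List the inside members of $\gamma$ as $a_1,\dots,a_g$ and the outside ones as $b_1,\dots,b_g$, in such a way that all leading principal minors of the matrix $(\lk{a_i}{b_j})$ are non-zero. Gaussian elimination gives dual bases in which the supports of $a_i$ and $b_i$ contain $i$ and lie in $\{1,\dots,i\}$.

Let $\prec$ be the partial order generated by declaring $k\prec i$ whenever $k\ne i$ is in the support of $a_i$ or $b_i$. This poset is connected, because the graph of $\gamma$ is. By induction on $i$, the tuple $\gamma$ is $\pi$-complete exactly when $a_i$ and $b_i$ both receive the index $i$, for every $i$. This happens exactly when $\pi$ is a linear extension of $\prec$.

A connected finite poset with at least two elements has a maximal or minimal element whose removal leaves it connected. Indeed, the comparability graph on the maximal and minimal elements is connected, and we remove a leaf of a spanning tree. Every other element is comparable with both a maximal and a minimal element, so it stays attached.

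Apply this repeatedly, and renumber the pairs $(e_i,f_i)$ accordingly. Then each $k\ge2$ is maximal or minimal in $\{1,\dots,k\}$, and is comparable with some smaller index. Exactly one nested ordering is now a linear extension: it puts $k$ on the right if $k$ is maximal there, and on the left if $k$ is minimal. So $c(\gamma)=1$.

By Step 1 some simplex has $c=1$, and by Step 2 its labels form a linked basis.
\end{proof}

\section{Proof of main theorems}\label{s:proof}

\subsection{Proof of Theorem \ref{thm:main}}
The assertion about times before $T$ is Proposition \ref{prop:before}.

\emph{Step 1: the exceptional case.}
Suppose that for some $s$ and $\epsilon>0$ there are generic surfaces $M_n\to M^s$ with $T(M_n)>T+\epsilon$, where $T=T(M^s)$. By \ref{M3} and Proposition \ref{prop:genus}, their flows subconverge to an approximable flow of genus $g$ at all regular times before $T+\epsilon$.

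If $\Tfat>T$, the flow of $M^s$ would then have genus $g$ at some time after $T$, contrary to Proposition \ref{prop:genus}. So $\Tfat=T$. By \ref{M1} there is a singularity at time $T$ with genus between $1$ and $g$. Thus (i) or (ii) holds.

Since $T$ is lower semicontinuous, we may assume from now on that
\begin{equation}\label{eq:cont}
T(M_n)\to T(M^s)\quad\text{whenever generic surfaces $M_n$ converge to some $M^s$.}
\end{equation}

\emph{Step 2: labels.}
Take a triangulation of $\Delta$ of mesh at most $1/n$. For each vertex $x$, choose a generic surface $\widetilde M$ within $1/n$ of $M^x$, in a fixed metric for the $C^\infty$ topology. Label $x$ by the class $v(x)$ that Proposition \ref{prop:label} gives for $\widetilde M$ and $\delta=1/n$.

Let $x\in\partial\Delta$, and let $U$ be the subgroup orthogonal to all $\gamma_j$ with $x_j>0$. By (b), generators of $U$ survive beyond $T(M^x)$ in the flow of $M^x$. Choose $\widetilde M$ close enough to $M^x$. Then by lower semicontinuity and \eqref{eq:cont}, they survive beyond $T(\widetilde M)$ in the flow of $\widetilde M$. So $v(x)$ is orthogonal to $U$, which means that $v(x)\in\spn\{\gamma_j:x_j>0\}$.

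Theorem \ref{thm:sperner} now gives a simplex whose labels $v_n^1,\dots,v_n^{2g}$ form a linked basis. Along a subsequence, these simplices converge to a point $s$. Let $\cM$ be the flow of $M^s$, and let $T=T(M^s)$. For each $j$ we have generic flows $\cM^j_n$ whose initial surfaces converge to $M^s$. In $\cM_n^j$, the class $v_n^j$ descends to a loop in $B_{1/n}(p_n^j)$ at a time $t^j_n$ before the first termination time. By \eqref{eq:cont}, we may assume that $(p^j_n,t^j_n)\to(p^j,T)\in\cM$.

\emph{Step 3: the labels are carried by tangent flows.}
Choose $r_k\to0$ such that, for each $p\in\{p^1,\dots,p^{2g}\}$, the rescalings of $\cM$ about $(p,T)$ at scale $r_k$ converge to the flow of a shrinker $\Sigma_p$. Fix an $R$ that works in Proposition \ref{prop:local} for all the $\Sigma_p$. Put $\tau_k=T-r_k^2$ and $B_k^p=\overline{B_{Rr_k}(p)}$. Let $U_k^p\subset V$ consist of the classes that descend, in the flow $\cM$, to a cycle in $W(\tau_k)\cap B_k^p$.

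Fix a large $k$. Near $B^p_k$, the surface $M^s(\tau_k)$ is smooth and transverse to $\partial B^p_k$, and $M_n^j(\tau_k)$ converges smoothly to it. So for large $n$, a fixed finite set of cycles generates both $H_1(W(\tau_k)\cap B_k^p)$ and $H_1(W^j_n(\tau_k)\cap B_k^p)$. The chains through which these cycles descend from time $0$ in $\cM$ are compact, so they also avoid $\cM^j_n$. By Proposition \ref{prop:genus}, for large $n$ we conclude:
\begin{equation}\label{eq:transfer}
\text{a class that descends in $\cM^j_n$ to a cycle in $B^p_k$ at time $\tau_k$ lies in $U^p_k$.}
\end{equation}

Now choose $n=n_k$ so large that \eqref{eq:transfer} holds and that, as $k\to\infty$,
\begin{itemize}
\item the rescalings of $\cM^j_{n_k}$ about $(p^j,T)$ at scale $r_k$ converge to $\sqrt{-t}\,\Sigma_{p^j}$ for $t<0$;
\item the rescaled loops and their times converge to the spacetime origin.
\end{itemize}
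By Propositions \ref{prop:local} and \ref{prop:genus}, $v^j_{n_k}$ descends in $\cM^j_{n_k}$ to a cycle in $B_k^{p^j}$ at time $\tau_k$. Hence $v^j_{n_k}\in U_k^{p^j}$ for all $j$ and all large $k$.

\emph{Step 4: there is only one point.}
If $p\ne p'$, the balls $B_k^p$ and $B_k^{p'}$ are disjoint for large $k$, so $U_k^p$ and $U_k^{p'}$ are orthogonal. The graph of the labels is connected, so all the $p^j$ equal a single point $p$.

The labels span $V\otimes\Q$. So the linking pairing between the two sides of $M^s(\tau_k)$ in $B^p_k$ has rank at least $g$. By \eqref{eq:rank} and smooth convergence, $\Sigma_p$ has genus at least $g$. It has genus at most $g$ by \ref{M1}. This is conclusion (i). \qed

\subsection{Proof of Theorem \ref{thm:example}}
Let $M$ be the boundary of a thickened planar disc with $g$ holes in a row. It carries a chain of simple closed curves $c_1,\dots,c_{2g}$. Consecutive curves cross once, and the others are disjoint. The odd curves bound disjoint discs $D_j$ inside $M$, across the bridges. The even curves bound disjoint discs $D_j$ outside $M$, spanning the holes.

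Let $\gamma_j$ be $c_j$ pushed to the side opposite $D_j$. Then $\lk{\gamma_i}{\gamma_j}=\pm1$ if $|i-j|=1$, and it is $0$ otherwise. So $\gamma$ is a linked basis. Choose loops $\alpha_k$ in $\R^3\setminus M$ such that $\alpha_k$ crosses $D_k$ once and misses the other discs. Up to sign, these form the basis of $V$ dual to $\gamma$.

\emph{Squeezing maps.}
For each non-empty proper subset $I\subset\{1,\dots,2g\}$, let $U_I$ be a thin regular neighborhood of $\bigcup_{j\in I}D_j$. Each component of $U_I$ is a ball whose boundary meets $M$ in one or two circles. So it has a slightly larger neighborhood with coordinates $(w,z)\in\R^2\times\R$, $|w|,|z|<3$, in which the component is $C=\{|w|\le1,\ |z|\le1\}$ and $M\setminus C$ consists of one or two horizontal annuli at heights $|z|<1$.

We arrange that the charts for $I$ are disjoint, miss $\alpha_k$ for $k\notin I$, and lie in $U_{I'}$ whenever $I\subsetneq I'$. Let $N_I$ be obtained from $M\setminus U_I$ by completing the annuli to horizontal discs. It is a smooth closed surface of genus less than $g$, since a non-separating curve has been removed.

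Fix a smooth, rotationally symmetric function $\chi(w,z)\in[0,1]$ that is non-decreasing in $|w|$, vanishes on $C$, and equals $1$ when $|w|\ge2$ or $|z|\ge2$. For $\rho\in(0,1]$, define a diffeomorphism $\phi_{I,\rho}$ by
\[
(w,z)\mapsto\big((\rho+(1-\rho)\chi)\,w,\ z\big)
\]
in each chart for $I$, and by the identity elsewhere. These maps are Lipschitz uniformly in $\rho$, and $\phi_{I,1}$ is the identity.

Suppose $M'$ agrees with $M$ outside $U_I$. Then $\phi_{I,\rho}(M')$ agrees with $N_I$ outside the cylinders $\{|w|\le\rho,\ |z|\le1\}$, and its area inside them is $O(\rho)\operatorname{area}(M')$. So it converges to $N_I$ as a measure when $\rho\to0$, uniformly over all such $M'$ of bounded area.

\emph{The family.}
For $s\in\Delta$, put
\[
\theta_I(s)=\min\Big\{1,\ 4g^2\big(\min_{j\in I}s_j-\max_{j\notin I}s_j\big)_+\Big\}.
\]
The sets $I$ with $\theta_I(s)>0$ form a chain of subsets of $\{j:s_j>0\}$. If $s\in\partial\Delta$, the coordinates of $s$ range from $0$ to at least $1/2g$, so $\theta_I(s)=1$ for some $I$. Given $\epsilon_1,\dots,\epsilon_{2g-1}\in(0,1)$, let $M^s$ be the image of $M$ under the maps $\phi_{I,\rho}$ with $\rho=\epsilon_{|I|}^{\theta_I(s)}$, applied in order of increasing $|I|$. This family is continuous.

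There is a $d>0$, independent of the $\epsilon_i$, such that $\alpha_k$ is fixed by these maps and has distance at least $2d$ from $M^s$ whenever $s_k=0$. By comparison with shrinking spheres, $\alpha_k$ then survives to the time $t_0=d^2/5$, both for $M^s$ and for nearby surfaces. These $\alpha_k$ generate the classes that appear in condition (b). So it remains to arrange that $T<t_0$ for all surfaces near $\{M^s:s\in\partial\Delta\}$.

We choose $\epsilon_{2g-1},\dots,\epsilon_1$ in this order. If $\theta_I(s)=1$, then
\[
M^s=\psi\big(\phi_{I,\epsilon_{|I|}}(M')\big).
\]
Here $M'$ agrees with $M$ outside $U_I$, and its area is bounded independently of all the $\epsilon_i$. The map $\psi$ lies in a compact set of diffeomorphisms determined by the $\epsilon_i$ with $i>|I|$. By Lemma \ref{lem:instant}, $T<t_0$ for all genus $g$ surfaces in a fixed ball that are sufficiently close as measures to one of the surfaces $\psi(N_I)$. For $\epsilon_{|I|}$ small, this includes $M^s$ and a $C^\infty$ neighborhood of it. \qed

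\subsection{Proof of Theorem \ref{thm:index}}
Call a torus $M$ \emph{critical} if its flow has a genus one singularity at time $T(M)$.

\begin{lem}\label{lem:wall}
Let $M$ be critical, and let $\{M^\sigma\}_{\sigma\in[0,1]}$ be a path of small perturbations of $M$. Suppose $M^0\ne M$ is obtained by an isotopy within the closed inside region of $M$, and $M^1\ne M$ by an isotopy within the closed outside region. Then the path is a linked family. In particular, some $M^\sigma$ is critical.
\end{lem}

\begin{proof}
Let $(p,T)$ be the singularity, and let $b$ generate $V_\out$. By \eqref{eq:rank}, $b$ descends in the flow of $M$ to cycles arbitrarily close to $p$, at times arbitrarily close to $T$. The outside of $M(t)$ is contained in the outside of $M^0(t)$.

By the strong maximum principle and avoidance, after a short time the inside of $M^0(t)$ stays a definite distance from $M(t)$. So a fixed ball about $p$ lies outside $M^0(t)$ for $t$ near $T$. Thus $b$ descends to zero in the flow of $M^0$, and never terminates there. In the same way, the inside generator never terminates in the flow of $M^1$. So the path is linked, and Theorem \ref{thm:main} applies with $g=1$.
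\end{proof}

Write $\|(x,t)\|=\max\{|x|,\sqrt{|t|}\}$. For a spacetime point $Y=(y,t_Y)$ and a surface $N$ at a time $t<t_Y$, write $F_Y(N,t)=F_{y,\,t_Y-t}(N)$.

\begin{lem}\label{lem:jump}
Let $\Lambda<2$, and suppose that every $\Sigma\in\cS_\Lambda$ has index at least $6$. Then there is an $\eta>0$ with the following property. Let $M$ be critical with $\Ent(M)\le\Lambda$. Let $X=(p,T)$ be its genus one singularity and $\Theta$ the density there. For every $\epsilon>0$ there are a regular time $t\in(T-\epsilon,T)$ and a critical torus $M'$ in the $\epsilon$-neighborhood of $M(t)$ such that
\begin{equation}\label{eq:jump}
F_Y(M',t)>\Theta-\eta\quad\Longrightarrow\quad
\begin{cases}F_Y(M',t)\le F_Y(M(t),t)+\epsilon,\\ T-t\le\epsilon\|Y-X\|^2.\end{cases}
\end{equation}
In particular, $\Ent(M')\le\Ent(M)+\epsilon$.
\end{lem}

\begin{proof}
\emph{Step 1: centers away from $X$.}
For each $\kappa\in(0,1)$ there is a $c=c(\kappa,\Lambda)>0$ such that, for some $\rho>0$ depending also on $M$,
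\begin{equation}\label{eq:away}
F_Y(M(t),t)\le\Theta-c\qquad\text{if }\ 0<T-t\le\rho^2\ \text{ and }\ \kappa\sqrt{T-t}\le\|Y-X\|\le\rho.
\end{equation}
Indeed, let $r=2\max\{\sqrt{T-t},\|Y-X\|\}$. By monotonicity, the left side is at most $F_{x,\tau}\big(r^{-1}(M(T-r^2)-p)\big)$, where $(x,\tau)$ satisfies $\kappa/2\le\|(x,\tau-1)\|\le1/2$. As $r\to0$, these rescaled surfaces approach the shrinkers in $\cS_\Lambda$ of entropy $\Theta$. So \eqref{eq:away} follows from \ref{S1} and \ref{S2}.

\emph{Step 2: perturbing a shrinker.}
Fix $\Sigma\in\cS_\Lambda$. Cut off the first eigenfunction and a sixth unstable eigenfunction. This gives compactly supported functions $\varphi_0\ge0$ and $\varphi_1$ such that the second variation of Gaussian area is negative definite on the six-dimensional span of $\varphi_0,\varphi_1,H,\nu_1,\nu_2,\nu_3$.

Extend $\varphi_0,\varphi_1$ and $\nu$ to $\R^3$, keeping $\varphi_0\geq0$ and compact supports. For $a\in\R^2$, let $\psi_a$ be the time-one flow of $(a_0\varphi_0+a_1\varphi_1)\nu$. Translations and dilations have normal velocities in the span of the $\nu_i$ and $H$. So $(a,x,\tau)\mapsto F_{x,\tau}(\psi_a\Sigma)$ has a critical point at $(0,0,1)$ with negative definite Hessian; compare \cite[Theorem 4.14]{CM12}. Thus there are $\kappa\in(0,1/4)$ and $c'>0$ such that
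\begin{equation}\label{eq:near}
F_{x,\tau}(\psi_a\Sigma)\le\Ent(\Sigma)-c'|a|^2\qquad\text{if }|a|\le\kappa\ \text{ and }\ \|(x,\tau-1)\|\le2\kappa.
\end{equation}

For any surface $N$ and any $L$-bi-Lipschitz diffeomorphism $\psi$, we have
\begin{equation}\label{eq:lip}
F_{x,\tau}(\psi N)\le L^4F_{\psi^{-1}(x),\,L^2\tau}(N).
\end{equation}
Fix $\alpha\in(0,\kappa)$ so small that, for $|a|=\alpha$, the map $\psi_a$ is $L$-bi-Lipschitz with $2(L^4-1)\le c/2$, where $c=c(\kappa,\Lambda)$. We also require that the change of center in \eqref{eq:lip} changes $\|(x,\tau-1)\|$ by at most a factor of $2$ whenever this quantity is at least $2\kappa$. Put $\eta_\Sigma=\frac12\min\{c,c'\alpha^2\}$.

\emph{Step 3: perturbing the flow.}
Suppose that a tangent flow at $X$ is sufficiently close to $\Sigma$. Choose a regular time $t=T-r^2$, with $r$ very small, at which the rescaled flow is close to that tangent flow. Let $N$ be the torus component of $M(t)$. It is critical, and discarding the other components only lowers Gaussian areas. Let $N_a$ be its image under $\psi_a$, applied at center $p$ and scale $r$, where $|a|=\alpha$. There are three ranges of centers.
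\begin{itemize}
\item If $\|Y-X\|\le2\kappa r$, then $F_Y(N_a,t)\le\Theta-\eta_\Sigma$ by \eqref{eq:near} and continuity.
\item If $2\kappa r\le\|Y-X\|\le\rho/2$, the same bound follows from \eqref{eq:away} and \eqref{eq:lip}.
\item If $\|Y-X\|\ge\rho/2$, the Gaussian weight is $O(\rho^{-2})$ on the support of the perturbation, where the area is $O(r^2)$. So both conclusions of \eqref{eq:jump} hold once $r$ is small.
\end{itemize}
The surfaces $N_{(\alpha,0)}$ and $N_{(-\alpha,0)}$ lie weakly on opposite sides of $N$, since $\varphi_0\ge0$. Applying Lemma \ref{lem:wall} to a half circle joining them, we find a critical torus $M'=N_a$.

Finally, cover the compact set $\cS_\Lambda$ by finitely many of the neighborhoods in which Step 3 applies. Let $\eta$ be the least of the corresponding numbers $\eta_\Sigma$. The entropy bound follows from \eqref{eq:jump}, because $\Theta\le\Ent(M)$.
\end{proof}

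We now prove the theorem. By Theorem \ref{thm:main}, the family contains a critical torus $M_0$. Fix $\Lambda\in(\Ent(M_0),2)$. We claim that some $\Sigma\in\cS_\Lambda$ has index $5$. The theorem then follows by letting $\Lambda\downarrow\Ent(M_0)$, using \ref{S1}, \ref{S2} and the lower semicontinuity of the index. Suppose the claim is false, and take $\eta$ from Lemma \ref{lem:jump}.

\emph{A flow with infinitely many jumps.}
Choose $\epsilon_k>0$ with $\sum\epsilon_k<\min\{\Lambda-\Ent(M_0),\eta/4\}$. Starting from $M_0$ at time $t_0=0$, apply Lemma \ref{lem:jump} repeatedly with these constants. We obtain critical tori $M_k$ at increasing times $t_k$, all of entropy at most $\Lambda$. The flow started from $M_k$ at time $t_k$ has a genus one singularity $X_k=(p_k,T_k)$, of density $\Theta_k$, and $0<T_k-t_{k+1}<\epsilon_k$. Let $N(t)$ be this flow for $t\in[t_k,t_{k+1})$, and write $f_Y(t)=F_Y(N(t),t)$.

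The jumps have summable size. Comparison with shrinking spheres therefore shows that the $X_k$ are bounded. So $t_k$ and $T_k$ have a common finite limit $t_\infty$. Let $\Theta_\infty=\limsup\Theta_k$. By \ref{S1}, $\Theta_\infty>\lambda_1$. Choose an infinite set $\cK$ of indices along which $\Theta_k\to\Theta_\infty$ and $X_k\to X_\infty=(p_\infty,t_\infty)$. Choose $k_0$ such that $\Theta_j<\Theta_\infty+\eta/4$ for all $j\ge k_0$.

\emph{Almost monotonicity.}
Let $k\in\cK$ be so large that $k>k_0$ and $\Theta_k>\Theta_\infty-\eta/4$. We claim that
\begin{equation}\label{eq:back}
f_{X_k}(t)\ge\Theta_k-\sum_{i=j}^{k-1}\epsilon_i\qquad\text{for }t\in[t_j,t_{j+1}),\quad k_0\le j\le k.
\end{equation}
For $j=k$ this is Huisken's monotonicity. If it holds for $j+1$, then
\[
f_{X_k}(t_{j+1})>\Theta_\infty-\eta/2>\Theta_j-\eta.
\]
By \eqref{eq:jump}, the jump at time $t_{j+1}$ raises $f_{X_k}$ by at most $\epsilon_j$. So \eqref{eq:back} holds for $j$.

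Letting $k\to\infty$ in $\cK$ gives $f_{X_\infty}(t_{j+1})>\Theta_j-\eta$ for all $j\ge k_0$. So \eqref{eq:jump} applies with $Y=X_\infty$, and has two consequences. First,
\begin{equation}\label{eq:sep}
0<T_j-t_{j+1}\le\epsilon_j\ell_j^2,\qquad\text{where }\ell_j=\|X_j-X_\infty\|.
\end{equation}
Second, the upward jumps of $f_{X_\infty}$ are summable. Huisken's formula on each piece then gives
\begin{equation}\label{eq:defect}
\int_{t_{k_0}}^{t_\infty}\int_{N(t)}\Big|\vec H+\frac{(z-p_\infty)^\perp}{2(t_\infty-t)}\Big|^2\,
\frac{e^{-|z-p_\infty|^2/4(t_\infty-t)}}{4\pi(t_\infty-t)}\,dt<\infty.
\end{equation}

\emph{Blowing up at $X_\infty$.}
Rescale about $X_\infty$ at the scales $\ell_k\to0$, for $k\in\cK$. Along a subsequence, the rescaled points $X_k$ converge to a point $Y=(y,-\tau)$ with $\|Y\|=1$. Since $t_{k+1}<t_\infty$, \eqref{eq:sep} shows that $\tau\ge0$.

Fix $\kappa>0$. By \eqref{eq:sep}, the interval $[T_k-2\kappa\ell_k^2,\ T_k-\kappa\ell_k^2]$ lies before $t_{k+1}$ for large $k$. By \eqref{eq:defect}, it contains a regular time $u_k$ at which $\ell_k^2$ times the inner integral tends to zero. Pass to a subsequence along which $(T_k-u_k)/\ell_k^2\to\kappa'\in[\kappa,2\kappa]$.

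By Allard's compactness theorem and \cite{Wh09}, the surfaces $\ell_k^{-1}(N(u_k)-p_\infty)$ subconverge to a cyclic integral varifold $\sqrt{\tau+\kappa'}\,\Sigma_\kappa$. Here $\Sigma_\kappa$ solves the shrinker equation and has entropy at most $\Lambda$. Since $u_k\to t_\infty$, \eqref{eq:back} gives
\[
F_{y,\kappa'}\big(\sqrt{\tau+\kappa'}\,\Sigma_\kappa\big)=\lim_k f_{X_k}(u_k)\ge\Theta_\infty.
\]
By monotonicity, the flow of $\Sigma_\kappa$ has Gaussian density ratio at least $\Theta_\infty$ about $Y$ at every scale $r$ with $r^2\ge2\kappa$.

Let $\kappa\to0$ and take a subsequential limit of the $\Sigma_\kappa$. We obtain a cyclic integral shrinker of entropy at most $\Lambda$. Its flow has density at least $\Theta_\infty>\lambda_1$ at the point $Y\ne(0,0)$. This contradicts \ref{S3}. \qed

\subsection{Proof of Corollary \ref{cor:index}}
The torus $\mathbb T$ is critical, and has index at least $7$ by Liu \cite{Liu}. By \cite[\S5.4]{CS}, there is a path of small perturbations of $\mathbb T$, all of entropy less than $\Ent(\mathbb T)$, that starts inside $\mathbb T$ and ends outside it. This path is linked by Lemma \ref{lem:wall}. The entropies along it are below $\Ent(\mathbb T)<2$, and so is the entropy of the critical torus $M_0$ that it contains. The proof of Theorem \ref{thm:index} gives a genus one shrinker of index $5$ and entropy at most $\Ent(M_0)$. \qed

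\end{document}
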